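\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Met}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Minimal disks via two-concave functions]{Free boundary minimal disks via two-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Haslhofer and Ketover: a strictly convex 3-ball with nonnegative Ricci curvature contains two embedded free-boundary minimal disks, both of less than twice the least area, and it contains three if the metric is generic. Earlier constructions of a second disk rest on mean curvature flow with surgery or on a multiplicity-one theorem. We use instead the gradient flow of a function whose Hessian has negative trace on every 2-plane.
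\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our starting point is the following classical result.

\begin{theorem}[{one disk \cite{GJ,Jost}}]
A strictly convex ball in $\R^3$ contains an embedded free-boundary minimal disk.
\end{theorem}

The equatorial disks of the round ball form an $\mathbb{RP}^2$, so Lusternik--Schnirelmann theory suggests that there should always be three such disks. The obstacle is that min-max with more parameters might return the first disk with higher multiplicity.

Two ways around this are known. Haslhofer--Ketover \cite{HK} place the least area disk in a foliation whose other leaves have smaller area, and join pairs of leaves by half-necks. This gives a two-parameter family whose width is too small for multiplicity to occur. Their foliation comes from free-boundary mean curvature flow with surgery \cite{Has}, together with an adaptation of the marble tree construction of \cite{BHH}. More recently, Sarnataro--Stryker--Wang--Zhou \cite{SSWZ} extended the multiplicity-one theorem of Wang--Zhou \cite{WZ} to the free-boundary setting, using min-max and regularity theory for prescribed mean curvature. They deduce that every strictly convex ball with nonnegative Ricci curvature contains three disks.

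The purpose of this paper is to prove the main theorem of \cite{HK} without either of these theories.

\begin{theorem}[{minimal disks \cite{HK}}]\label{thm_main}
Let $(M,g)$ be a 3-ball with $\Ric\geq 0$ and strictly convex boundary. Then $M$ contains two embedded free-boundary minimal disks. The first has least area among all such disks, and the second has less than twice that area. For generic $g$ there is a third one.
\end{theorem}

In particular, the second disk has less than twice the area of the Gr\"uter--Jost disk. We also recover the index bounds of \cite{HK}, see Theorem \ref{thm_precise}.

Call a smooth function $f$ \emph{two-concave} at $x$ if $\tr_P\nabla^2f\leq0$ for every 2-plane $P\subset T_xM$, and \emph{strictly two-concave} at $x$ if all these inequalities are strict. If a surface $S_t$ moves by the flow of $\nabla f$, then
\begin{equation}\label{eq_flow}
\frac{d}{dt}|S_t|=\int_{S_t}\tr_{TS_t}\nabla^2f .
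\end{equation}
So on a compact invariant set where $f$ is strictly two-concave, this flow shrinks the area of every surface exponentially. Being a flow of diffeomorphisms, it has no singularities and keeps embedded disks embedded. The next theorem provides such functions. Here $\eta$ is the outward unit normal of $\partial M$.

\begin{theorem}[two-concave functions]\label{thm_concave}
Let $(M,g)$ be a 3-ball with $\Ric\geq0$ and strictly convex boundary.
\begin{enumerate}
\item\label{c1} Let $K$ be the closure of one side of a properly embedded disk $\Lambda$ transverse to $\partial M$, and let $\nu$ be the unit normal of $\Lambda$ pointing into $K$. Suppose that $\Div_\Lambda\nu<0$ on $\Lambda$ and $\langle\nu,\eta\rangle>0$ on $\partial\Lambda$. Then some $f\in C^\infty(M)$ is strictly two-concave on $K$ and satisfies $\partial_\nu f>0$ on $\Lambda$ and $\partial_\eta f=0$ on $\partial M$.
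\item\label{c2} Some $f\in C^\infty(M)$ is strictly two-concave on $M$.
\item\label{c3} For every $p\in\partial M$ and every neighborhood $U$ of $p$, some $f\in C^\infty(M)$ with support in $U$ is two-concave on $M$, strictly so at $p$, and satisfies $\partial_\eta f\leq0$ on $\partial M$.
\end{enumerate}
\end{theorem}

The hypotheses in \eqref{c1} say that $K$ is strictly mean-convex and has an acute edge. The proof needs only the first and second variation of length.

Here is how Theorem \ref{thm_main} (minimal disks) follows. We push a least area disk slightly to either side and then let it flow by the gradient of the function from \eqref{c1}. This foliates $M$, up to a null set, by disks whose areas tend to zero at both ends. The leaves need not be mean-convex or converge to points, and neither property is needed. As in \cite{HK} we then join pairs of leaves by half-necks, which in the coordinates of the foliation can be written down explicitly. To see that the resulting width exceeds the least area, we use \eqref{c3} to shave a small cap off $M$. This lets us apply the min-max theorem as stated, without entering its proof. The third disk comes from degree theory, as in \cite{HK}, with \eqref{c2} supplying the perturbation to positive Ricci curvature.

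The substantial results that we quote are the min-max theorem, the Fraser--Li compactness theorem and, for the third disk only, the degree of Maximo--Nunes--Smith and the genericity of bumpy metrics. All of them are inputs in \cite{HK} as well. We do not reprove the mean-convex foliation theorem of \cite{HK}, which holds without curvature assumptions, or the existence of a third disk for nongeneric metrics \cite{SSWZ}.

Several ideas are borrowed. The scheme of an optimal foliation, a flipping sweepout, a Lusternik--Schnirelmann argument and parity is that of \cite{HK}, see also \cite{Ket}. Opening a neck with a logarithmic cutoff is the idea of the catenoid estimate of Ketover--Marques--Neves \cite{KMN}. Comparing widths under a local change of metric is in the spirit of Irie--Marques--Neves \cite{IMN}. Sha \cite{Sha} and Wu \cite{Wu} built partially convex functions from the distance to the boundary, and we do not regard \eqref{c2} as new; for the general theory see Harvey--Lawson \cite{HL}. Our local functions, including those in \eqref{c3}, combine Calabi's barriers \cite{Cal} with test functions of the kind used in the maximum principles of White \cite{White} and Li--Zhou \cite{LZ}. Finally, Zhou \cite{Zhou} and Wang \cite{Wang} used level sets of the distance from a minimal surface as optimal sweepouts, in settings where the topology of the slices does not matter. Our main observation is that following the gradient flow, in place of the level sets, controls area and topology at the same time.

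\section{The min-max argument}

From now on $M$ is a compact connected 3-manifold with nonempty boundary, $\Met$ is the space of metrics on $M$ with $\Ric\geq0$ and strictly convex boundary, with the $C^\infty$ topology, and $g\in\Met$. Then $M$ is a ball \cite{MSY}. Areas and volumes refer to $g$ unless indicated otherwise.

A \emph{disk} is a smooth embedded disk $S$ transverse to $\partial M$ with $\partial S=S\cap\partial M$. The closures of the two components of $M\setminus S$ are the \emph{regions} bounded by $S$. A \emph{solution} is a disk that is minimal and meets $\partial M$ orthogonally. The second variation of area at a solution $\Sigma$ with unit normal $\nu$ is
\begin{equation}\label{eq_Q}
Q(u)=-\int_\Sigma uLu+\int_{\partial\Sigma}u\big(\partial_\eta u-h(\nu,\nu)u\big),
\end{equation}
where $L=\Delta+|A|^2+\Ric(\nu,\nu)$, and $h>0$ is the second fundamental form of $\partial M$. The form $Q$ extends continuously to $H^1(\Sigma)$. Since $Q(1)<0$, every solution has index at least one. We call a metric \emph{bumpy} if $Q$ is nondegenerate for all its solutions.

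\begin{theorem}[{compactness \cite{FL}, \cite[Section 2.1]{MNS}}]\label{thm_cpt}
If $g_j\to g$ in $\Met$ and $\Gamma_j$ is a solution for $g_j$, then a subsequence of $\Gamma_j$ converges smoothly, with multiplicity one, to a solution for $g$.
\end{theorem}

\begin{theorem}[{bumpy metrics \cite{ACS,MNS,AMW}}]\label{thm_bumpy}
Bumpy metrics are dense among all smooth metrics on $M$. A bumpy metric in $\Met$ with $\Ric>0$ has an odd number of solutions.
\end{theorem}

The first assertion is contained in \cite[Theorem 9]{ACS}. For the second, the degree computed in \cite[Section 6]{MNS} counts each solution once for each orientation, with a sign given by the parity of its index, and equals $\pm2$. By \cite[Theorem 1.2 and Section 4]{AMW} this applies to all metrics in $\Met$ with $\Ric>0$.

\subsection{Sweepouts and widths}

An \emph{$n$-sweepout} is a smooth family of disks $\{S_y\}_{y\in[0,1]^n}$ with a continuous choice of regions $\Omega_y$ bounded by them. No degenerate slices will occur. Its \emph{saturation} consists of the sweepouts $\{\psi_y(S_y)\}$, with regions $\psi_y(\Omega_y)$, where $\psi_y$ is a smooth family of diffeomorphisms of $M$ with $\psi_y=\mathrm{id}$ for $y\in\partial[0,1]^n$. Its \emph{width} is
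\[
W=\inf_\psi\,\max_y|\psi_y(S_y)|.
\]

\begin{theorem}[{min-max \cite{GJ,Jost,Franz,FS}}]\label{thm_minmax}
If the width of an $n$-sweepout satisfies $W>\max_{y\in\partial[0,1]^n}|S_y|$, then $W=k|\Gamma|$ for a positive integer $k$ and a solution $\Gamma$ with $\Ind(\Gamma)\leq n$.
\end{theorem}

Indeed, by \cite[Theorems 1.4 and 1.8]{FS} with the trivial group, $W$ is realized by disjoint embedded minimal surfaces with integer multiplicities, with free or empty boundary, total index at most $n$ and vanishing first Betti number. By \cite[Section 2]{FL} none of them is closed and any two would intersect, so there is just one, and it is a disk.

\begin{lemma}[one parameter]\label{lem_one}
There is $\delta_0>0$ with the following property. Let $\{S_y\}$ be a 1-sweepout for which $|S_0|$, $|S_1|$, $\vol(\Omega_0)$ and $\vol(M\setminus\Omega_1)$ are less than $\delta_0$. Then every $g'\in\Met$ with $\frac12g\leq g'\leq2g$ has a solution of index one whose $g'$-area is at most $\max_y|S_y|_{g'}$.
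\end{lemma}

\begin{proof}
By the relative isoperimetric inequality, disks that bisect the volume of $M$ have area at least some $a>0$. Let $\delta_0=\min\{a/4,\vol(M)/2\}$. Every sweepout in the saturation has a bisecting slice, so the $g'$-width is at least $a/2$. The two end slices have $g'$-area less than $a/2$. Now apply Theorem \ref{thm_minmax} (min-max) to $g'$.
\end{proof}

Identifying $M$ with the unit ball and slicing it by parallel planes, we see that solutions exist. By Theorem \ref{thm_cpt} (compactness) there is one of least area. We denote this area by $m>0$.

\subsection{Optimal foliations up to a null set}

Let $D\subset\R^2$ be the closed unit disk. The next proposition replaces the flow with surgery. It relies on Theorem \ref{thm_concave} (two-concave functions), whose proof in Section \ref{sec_concave} uses none of the results of this section.

\begin{proposition}[foliation]\label{prop_fol}
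For every solution $\Sigma$ there is a diffeomorphism $F$ from $D\times\R$ onto a relatively open subset of $M$ of full measure, such that the disks $\Sigma_t=F(D\times\{t\})$ satisfy:
\begin{enumerate}
\item $\Sigma_0=\Sigma$, and $\partial_tF=\phi\nu$ along $\Sigma$, where $\phi>0$ and $Q(\phi)<0$;
\item $|\Sigma_t|<|\Sigma|$ for $t\neq0$, and $|\Sigma_t|\to0$ as $t\to\pm\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $v\in C^\infty(\Sigma)$ with $\Delta v=1$, and let $\phi=1+sv$ with $s>0$ small. Then $\phi>0$ and $L\phi>0$ on $\Sigma$, and $\partial_\eta\phi<h(\nu,\nu)\phi$ on $\partial\Sigma$. In particular $Q(\phi)<0$ by \eqref{eq_Q}. Extend $\phi\nu$ to a vector field $Y$ tangent to $\partial M$, identify $D$ with $\Sigma$, and define $F$ for $|t|\leq\eps$ by the flow of $Y$. At $t=0$ the unit normals $\nu_t$ of $\Sigma_t$ satisfy
\[
\partial_t\Div_{\Sigma_t}\nu_t=-L\phi<0,\qquad
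\partial_t\langle\nu_t,\eta\rangle=h(\nu,\nu)\phi-\partial_\eta\phi>0 .
\]
Hence, for $\eps$ small, the region $K$ into which $\nu_\eps$ points satisfies the hypotheses of Theorem \ref{thm_concave}\eqref{c1} with $\Lambda=\Sigma_\eps$. Let $f$ be the resulting function. We may also assume that $\langle Y,\nu_t\rangle>0$ and $|\Sigma_t|<|\Sigma|$ for $0<|t|\leq\eps$.

For $t\geq\eps$ continue $F$ by the flow of $(1-\chi(t))Y+\chi(t)\nabla f$, where $\chi$ is smooth and nondecreasing, with $\chi=0$ for $t\leq\eps$ and $\chi=1$ for $t\geq\eps+\sigma$. This field is tangent to $\partial M$, and its spatial derivatives are bounded independently of $\sigma$. So for $\sigma$ small the disks $\Sigma_t$ with $\eps\leq t\leq\eps+\sigma$ are $C^1$-close to $\Sigma_\eps$. In particular, they have area less than $|\Sigma|$, and both $Y$ and $\nabla f$ have positive normal component along them. Afterwards the disks move by the flow $\Phi$ of $\nabla f$. Since $\Phi$ preserves $\nabla f$, the normal speed stays positive. Therefore the regions ahead of the disks $\Sigma_t$ are strictly nested, and $F$ is an injective local diffeomorphism.

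The flow $\Phi$ maps $K$ into itself, because $\partial_\nu f>0$ on $\Sigma_\eps$. On $K$ we have $\tr_P\nabla^2f\leq-c$ for some $c>0$ and all 2-planes $P$, and thus $\Delta f\leq-3c/2$. By \eqref{eq_flow}, the area $|\Sigma_t|$ decreases exponentially for $t\geq\eps+\sigma$. Likewise, so does the volume of the region ahead of $\Sigma_t$. Hence the leaves fill this side of $\Sigma$ up to a null set. The same construction with $-\nu$ and $-Y$ defines $F$ for $t\leq-\eps$.
\end{proof}

\begin{corollary}[first disk]\label{cor_first}
There is a solution of area $m$ and index one.
\end{corollary}

\begin{proof}
Take the foliation of a least area solution, and apply Lemma \ref{lem_one} (one parameter) to $\{\Sigma_t\}_{|t|\leq T}$ with $T$ large and $g'=g$.
\end{proof}

For the rest of this section we fix such a solution $\Sigma$ and its foliation $F$, and we regard $D\times\R$ as a subset of $M$. Let $K^-$ and $K^+$ be the regions bounded by $\Sigma$ that contain $\{t<0\}$ and $\{t>0\}$, respectively.

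\subsection{Opening a half-neck}

For smooth functions $u_-<u_+$ on $D$ and $r\in(-1,1)$ set
\[
\Omega(u_-,u_+,r)=\{(x,t)\in D\times\R:\ x_1\geq r,\ u_-(x)\leq t\leq u_+(x)\}.
\]
Its relative boundary $S(u_-,u_+,r)$ is a piecewise smooth disk. It consists of the graphs of $u_\pm$ over $\{x_1\geq r\}$ and a \emph{wall} over the chord $\{x_1=r\}$. For $r$ near $-1$ the wall is a thin half-neck between the two graphs, and as $r\to1$ the whole surface disappears.

Write $\A(u)$ for the area of the graph of $u$ over $D$. On $D\times[-T,T]$, areas are comparable to Euclidean ones up to a factor $C=C(T)$. So if $|u_\pm|\leq T$, then
\begin{equation}\label{eq_area}
|S(u_-,u_+,r)|\leq\A(u_-)+\A(u_+)-\frac{2e(r)}{C}+2C\max_{x_1=r}(u_+-u_-),
\end{equation}
where $e(r)$ is the Euclidean area of $D\cap\{x_1<r\}$.

Points have zero capacity in dimension two. That is, a logarithmic cutoff gives smooth functions $\zeta:D\to[0,1]$ that vanish near $(-1,0)$ and are arbitrarily close to $1$ in $H^1$. Since $Q(\phi)<0$, we can fix such a $\zeta$ for which $\zeta_\lambda:=\lambda+(1-\lambda)\zeta$ satisfies
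\begin{equation}\label{eq_zeta}
Q(\phi\zeta_\lambda)<0\quad\text{for all }\lambda\in[0,1].
\end{equation}
Fix also $r_0>-1$ with $\zeta=0$ on $D\cap\{x_1\leq r_0\}$.

\begin{lemma}[{half-neck estimate; cf. \cite{KMN,HK}}]\label{lem_neck}
Given $T>0$, for every sufficiently small $w>0$ there is $\lambda_0\in(0,1)$ such that for all $|c|\leq T-w$:
\begin{enumerate}
\item\label{n1} $\A(c-w\zeta_\lambda)+\A(c+w\zeta_\lambda)<2m$ for all $\lambda\in[0,1]$;
\item\label{n2} $|S(c-w\zeta_{\lambda_0},c+w\zeta_{\lambda_0},r)|<2m$ for all $r\in(-1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Sigma$ is a solution, $\A(u)=m+\frac12Q(\phi u)+O(\|u\|_{C^1}^3)$ for small $u$. Hence the sum in \eqref{n1} equals
\[
2m+c^2Q(\phi)+w^2Q(\phi\zeta_\lambda)+O(|c|^3+w^3).
\]
By \eqref{eq_zeta}, this proves \eqref{n1} when $|c|$ and $w$ are at most some $c_0>0$. For $c_0\leq|c|\leq T$ the sum converges uniformly to $2|\Sigma_c|<2m$ as $w\to0$. So \eqref{n1} holds for all small $w$.

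For \eqref{n2} consider the last two terms of \eqref{eq_area}. If $r\geq r_0$, they add up to at most $-2e(r_0)/C+4Cw$, which is negative for small $w$. Fix such a $w$. If $r\leq r_0$, they add up to at most $4Cw\lambda_0$. By compactness \eqref{n1} holds with a margin independent of $c$ and $\lambda$, and we choose $\lambda_0$ so that $4Cw\lambda_0$ is below this margin.
\end{proof}

\subsection{The two-parameter family}

The following is an approximate version of the flipping sweepouts of \cite{HK,Ket}.

\begin{definition}[$\delta$-flip]\label{def_flip}
A 2-sweepout is a \emph{$\delta$-flip} if it has the following properties on the sides of the parameter square.
\begin{enumerate}
\item\label{f1} On the bottom side, $|S_y|<\delta$ and $\vol(\Omega_y)<\delta$. On the top side, $|S_y|<\delta$ and $\vol(M\setminus\Omega_y)<\delta$.
\item\label{f2} On the left and right sides, $|S_y|<m+\delta$.
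\item\label{f3} If $|S_y|\geq m$, then $\vol(\Omega_y\triangle K^-)<\delta$ for $y$ on the left side, and $\vol(\Omega_y\triangle K^+)<\delta$ for $y$ on the right side.
\end{enumerate}
\end{definition}

These conditions involve only the boundary of the square, so they pass to every sweepout in the saturation.

\begin{proposition}[upper bound]\label{prop_upper}
For every $\delta>0$ there is a $\delta$-flip with $\max_y|S_y|<2m$.
\end{proposition}

\begin{proof}
Choose $\theta>0$ so small that $4\theta<\min\{m,\delta/2\}$, and that $|\Sigma_t|\geq m-4\theta$ forces the volume between $\Sigma$ and $\Sigma_t$ to be less than $\delta/2$. Next choose $T$ so that $|\Sigma_{\pm T}|<\theta$ and the complement of $D\times[-T,T]$ has volume less than $\theta$. Both choices are possible by Proposition \ref{prop_fol} (foliation). Then take $w<T$ and $\lambda_0$ as in Lemma \ref{lem_neck} (half-neck estimate), with $w$ so small that $4Cw<\theta$, and that $\A(c\pm w\zeta_\lambda)<\theta$ for $|c|=T-w$ and all $\lambda$. Finally, let $r_1<1$ be close to $1$.

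For each $c\in[-T+w,T-w]$ run through the following three paths in turn:
\begin{enumerate}[(I)]
\item $\Omega(c-w\zeta_{\lambda_0},c+w\zeta_{\lambda_0},r)$, with $r$ decreasing from $r_1$ to $-r_1$;
\item $\Omega(c-w\zeta_\lambda,c+w\zeta_\lambda,-r_1)$, with $\lambda$ increasing from $\lambda_0$ to $1$;
\item $\Omega(a,b,-r_1)$, with the pair of constants $(a,b)$ moving linearly from $(c-w,c+w)$ to $(-T,T)$.
\end{enumerate}
Parametrize each path so that it is constant near its ends. With $c$ as the horizontal parameter, the data $(u_-,u_+,r)$ then depend smoothly on a point of a square.

As $r_1\to1$, the following tend to zero uniformly: the area and volume at the start of (I), the area of the wall in (II) and (III), and the volume of $\{x_1<-r_1,\ |t|\leq T\}$. We make them all less than $\theta$.

\emph{Area bound.} In (I) the area is less than $2m$ by Lemma \ref{lem_neck}\eqref{n2}. In (II) and (III) the sum $\A(u_-)+\A(u_+)$ is bounded by a constant less than $2m$ that does not depend on $r_1$. For (II) this is Lemma \ref{lem_neck}\eqref{n1}. In (III) we have $b-a\geq2w$, so the sum is at most $m+\max_{|t|\geq w}|\Sigma_t|$. Hence, for $r_1$ close to $1$, the maximal area in the family is less than $2m$.

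\emph{Boundary values.} On the bottom side, area and volume are less than $\theta$. On the top side, the area is less than $3\theta$ and the complement has volume less than $2\theta$. On the left side $c=-T+w$, the area is less than $3\theta$ during (I) and (II). During (III) we have $a=-T$, so the area is less than $|\Sigma_b|+2\theta$, and the region differs from the region below $\Sigma_b$ by a volume less than $2\theta$. The right side is symmetric, with $b=T$ and the region above $\Sigma_a$. By the choice of $\theta$, the conditions of Definition \ref{def_flip} ($\delta$-flip) hold, and they survive further errors of size $\theta$ in area and volume.

\emph{Smoothing.} In the coordinate $\tau=(2t-u_+-u_-)/(u_+-u_-)$, each of our regions is given by
\[
(x_1-r,\tau)\in[0,\infty)\times[-1,1].
\]
Replace this fixed half-strip by a smooth convex subset that agrees with it outside the $\sigma$-neighborhoods of its two corners, where $\sigma<1-r_1$. Each surface is then the part of $D\times\R$ lying over a smooth arc in the $(x_1,\tau)$-plane. This arc stays in $\{x_1>-1\}$ and meets $\{x_1=1\}$ only at its two ends, transversally. So we obtain a smooth family of disks. Areas and regions change by $O(\sigma)$, uniformly over the square, and it remains to take $\sigma$ small.
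\end{proof}

\begin{proposition}[lower bound]\label{prop_lower}
Suppose that $\Sigma$ is the only solution of area $m$ and index one. Then there is $\mu>0$ such that, for all sufficiently small $\delta$, every $\delta$-flip satisfies $\max_y|S_y|\geq m+\mu$.
\end{proposition}

\begin{proof}
Pick $p\in\partial M\cap K^+\setminus\Sigma$, and take $f$ as in Theorem \ref{thm_concave}\eqref{c3} with support in $K^+\setminus\Sigma$. Since $\partial_\eta f\leq0$, the flow $\Psi_\eps$ of $\nabla f$ embeds $M$ into itself for $\eps\geq0$. The metrics $g_\eps=\Psi_\eps^*g$ have $\Ric\geq0$, agree with $g$ off the support of $f$, and converge smoothly to $g$ as $\eps\to0$. In particular, $g_\eps\in\Met$ and $\frac12g\leq g_\eps\leq2g$ for small $\eps$.

We claim that, for small $\eps$, every solution of index one for $g_\eps$ has $g_\eps$-area at least $m$. Otherwise, by Theorem \ref{thm_cpt} (compactness), a sequence of counterexamples converges smoothly to a solution for $g$ with area at most $m$ and index at most one. This limit must be $\Sigma$. So the counterexamples eventually miss the support of $f$. But then they are solutions for $g$ with area less than $m$, which is impossible.

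Fix such an $\eps>0$ and put $g'=g_\eps$. By \eqref{eq_flow} in pointwise form, the Jacobian of $\Psi_\eps$ is at most $1$ on every 2-plane, and less than $1$ on the 2-planes at $p$. Hence there are a small half-ball $B\subset K^+$ centered at $p$ and $\kappa>0$ such that
\begin{equation}\label{eq_gain}
|S|\geq|S|_{g'}+\kappa|S\cap B|\quad\text{for every disk }S.
\end{equation}
By the relative isoperimetric inequality in $B$, there is $\alpha>0$ such that $|S\cap B|\geq\alpha$ whenever a region bounded by $S$ contains exactly half the volume of $B$. Let $\mu=\kappa\alpha$ and $\delta<\min\{\delta_0,\vol(B)/2\}$.

Suppose that some $\delta$-flip has $\max_y|S_y|<m+\mu$, and consider the compact set $E=\{y:|S_y|_{g'}\geq m\}$. For $y\in E$, inequality \eqref{eq_gain} gives $|S_y|\geq m$ and $|S_y\cap B|<\alpha$. Thus $E$ is the disjoint union of two compact sets $E_-$ and $E_+$, on which $\Omega_y$ contains less and more than half of $B$, respectively. By Definition \ref{def_flip}\eqref{f3}, the set $E_+$ misses the left side and $E_-$ misses the right side.

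So there is a smooth function on the square that equals $0$ on $E_-$ and the left side, and equals $1$ on $E_+$ and the right side. Its level set at a generic value in $(0,1)$ is a compact 1-manifold that avoids $E$ and these two sides, and has an odd number of endpoints on the bottom side. One of its arcs therefore joins the bottom to the top. Along this arc we obtain a 1-sweepout as in Lemma \ref{lem_one} (one parameter), whose maximal $g'$-area is less than $m$. That lemma now contradicts the claim.
\end{proof}

\subsection{Proof of the main theorem}

The following is the precise form of Theorem \ref{thm_main} (minimal disks).

\begin{theorem}[minimal disks]\label{thm_precise}
Every $g\in\Met$ has two distinct solutions $\Gamma_1$ and $\Gamma_2$, where $\Gamma_1$ has least area among all solutions,
\[
|\Gamma_2|<2|\Gamma_1|\qquad\text{and}\qquad1=\Ind(\Gamma_1)\leq\Ind(\Gamma_2)\leq2 .
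\]
The bumpy metrics form an open and dense subset of $\Met$, and each of them has at least three solutions.
\end{theorem}

\begin{proof}
Let $\Gamma_1=\Sigma$ be the solution from Corollary \ref{cor_first} (first disk). If there is another solution of area $m$ and index one, call it $\Gamma_2$. Otherwise take $\mu$ and a small $\delta<\mu$ as in Proposition \ref{prop_lower} (lower bound). The $\delta$-flip from Proposition \ref{prop_upper} (upper bound) then has width $W$ with
\[
\max_{y\in\partial[0,1]^2}|S_y|<m+\delta<m+\mu\leq W<2m .
\]
By Theorem \ref{thm_minmax} (min-max) we have $W=k|\Gamma_2|$ for a solution $\Gamma_2$ of index at most two. Since $|\Gamma_2|\geq m$, it follows that $k=1$. Thus $m<|\Gamma_2|<2m$, and the first assertion is proved.

Next, let $g\in\Met$ and let $f$ be as in Theorem \ref{thm_concave}\eqref{c2}. Then
\[
\Ric_{e^{2sf}g}=\Ric_g-s\big(\nabla^2f+(\Delta f)g\big)+O(s^2).
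\]
For an orthonormal basis $e_1,e_2,e_3$, the number $\nabla^2f(e_1,e_1)+\Delta f$ is the sum of the traces of $\nabla^2f$ on the planes $e_1\wedge e_2$ and $e_1\wedge e_3$, so it is negative. Hence $e^{2sf}g$ has $\Ric>0$ and strictly convex boundary for small $s>0$. These are open conditions. By Theorem \ref{thm_bumpy} (bumpy metrics), the bumpy metrics with an odd number of solutions are therefore dense in $\Met$.

Now let $g\in\Met$ be bumpy. By the implicit function theorem, each solution is isolated and continues to a locally unique nondegenerate solution for all nearby metrics. By Theorem \ref{thm_cpt} (compactness), $g$ has finitely many solutions, and nearby metrics in $\Met$ have no solutions besides these continuations. So the bumpy metrics are open in $\Met$, and the number of solutions is locally constant on them. By the previous paragraph this number is odd. As it is at least two, it is at least three.
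\end{proof}

\section{Existence of two-concave functions}\label{sec_concave}

It remains to prove Theorem \ref{thm_concave} (two-concave functions). We treat two cases together. In the \emph{disk case}, $(K,\Lambda,\nu)$ is as in part \eqref{c1}. In the \emph{boundary case}, $(K,\Lambda,\nu)=(M,\partial M,-\eta)$. In both cases $\Div_\Lambda\nu<0$. Put
\[
d=\dist_M(\cdot,\Lambda),\qquad K_t=\{y\in K:d(y)\geq t\}.
\]
We extend $(M,g)$ and $\Lambda$ slightly beyond $\partial M$, and write $\nabla^P$ for the projection of the gradient to a plane $P$.

For each $x\in K$ we will construct a function that is two-concave on $K_{d(x)}$ and strictly so at $x$. We then add up these functions, working from large values of $d$ down to $d=0$.

\subsection{Barriers}

The function $d$ need not be smooth, but its superlevel sets have smooth, strictly mean-convex barriers.

\begin{lemma}[{barriers; cf. \cite{Cal}}]\label{lem_barrier}
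For every $x\in K$ there is a smooth function $b$ near $x$ with $b(x)=0$ and $|\nabla b(x)|=1$, such that:
\begin{enumerate}
\item $b\geq0$ on $K_{d(x)}$ near $x$;
\item $\tr_P\nabla^2b(x)<0$ for the plane $P=\nabla b(x)^\perp$;
\item if $x\in\Lambda$, then $\nabla b(x)=\nu$;
\item in the disk case, if $x\in\partial M$, then $\partial_\eta b(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Lambda$ take the signed distance to the extension of $\Lambda$. Otherwise let $\gamma:[0,\ell]\to M$ be a shortest path from $\Lambda$ to $x$, with unit speed, and let $q=\gamma(0)$. This path lies in $K$. As $\partial M$ is strictly convex, $\gamma$ is a geodesic that meets $\partial M$ at most at its endpoints, and transversally there.

In the disk case we have $q\notin\partial\Lambda$. Otherwise let $n$ be the outward conormal of $\Lambda$ at $q$. The first variation of length gives $\langle\gamma'(0),n\rangle\geq0$, and $\gamma\subset K$ gives $\langle\gamma'(0),\nu\rangle\geq0$. Since $\langle\nu,\eta\rangle>0$, the vector $\eta$ is a positive combination of $n$ and $\nu$. So $\langle\gamma'(0),\eta\rangle\geq0$, although $\gamma$ enters $M$ transversally. This is a contradiction. Thus $\gamma'(0)=\nu$ in both cases.

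Let $e_1,e_2$ be parallel orthonormal normal fields along $\gamma$, and use the Fermi coordinates
\[
E(s,z)=\exp_{\gamma(s)}\big(z_1e_1(s)+z_2e_2(s)\big).
\]
Near $q$, the surface $\Lambda$ is a graph $s=s_0(z)$ with $s_0(0)=0$, $\nabla s_0(0)=0$ and $-\Delta s_0(0)=\Div_\Lambda\nu(q)$. For $(s,z)$ near $(\ell,0)$ define
\[
b(E(s,z))=\int_{s_0(z)}^s|\partial_sE(\sigma,z)|\,d\sigma-\ell .
\]
The integral is the length of a curve from $\Lambda$ to $E(s,z)$. By the transversality noted above, this curve lies in $M$ if its endpoint does. Hence $b\geq d-\ell$ on $M$ near $x$, which gives (1). Since
\[
|\partial_sE|=1-\tfrac12\sum_{i,j}\langle R(e_i,\gamma')\gamma',e_j\rangle z_iz_j+O(|z|^3),
\]
we have $\nabla b(x)=\gamma'(\ell)$, which gives (4) by transversality. Finally, $E(\ell,\cdot)$ is the exponential map at $x$ restricted to $P=\gamma'(\ell)^\perp$, so
\[
\tr_P\nabla^2b(x)=\Div_\Lambda\nu(q)-\int_0^\ell\Ric(\gamma',\gamma')\,ds<0 .\qedhere
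\]
\end{proof}

\subsection{Local functions}

\begin{lemma}[{local functions; cf. \cite{White,LZ}}]\label{lem_local}
For every $x\in K$ and every neighborhood $U$ of $x$ there is $f_x\in C^\infty(M)$ with support in $U$, such that:
\begin{enumerate}
\item $f_x$ is two-concave on $K_{d(x)}$, and strictly two-concave at $x$;
\item if $x\in\Lambda$, then $\partial_\nu f_x\geq0$ on $\Lambda$, with strict inequality at $x$;
\item in the disk case, $\partial_\eta f_x=0$ on $\partial M$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $b$ from Lemma \ref{lem_barrier} (barriers), set
\[
u=b-Nb^2+\dist(x,\cdot)^4 .
\]
At $x$ we have $\tr_P\nabla^2u=\tr_P\nabla^2b-2N|\nabla^Pb|^2$. The first term is negative for $P$ near $\nabla b(x)^\perp$, and $|\nabla^Pb|$ is bounded away from zero for all other $P$. So for $N$ large, $u$ is strictly two-concave at $x$. Moreover, $u(x)=0$, and $u>0$ on $K_{d(x)}\setminus\{x\}$ near $x$. If $x\in\Lambda$, then $\partial_\nu u(x)>0$.

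In the disk case with $x\in\partial M$, we correct $u$ so that in addition $\partial_\eta u=0$ on $\partial M$ near $x$. Let $\rho$ be the distance to $\partial M$ and $a=-\langle\nabla u,\nabla\rho\rangle$, so that $a(x)=\partial_\eta b(x)>0$. Then
\[
\tilde u=u+a\rho-N'\rho^2
\]
satisfies $\partial_\eta\tilde u=0$ on $\partial M$, and $\tilde u\geq u$ on $M$ near $x$. By convexity $\nabla^2\rho(x)\leq0$, so at $x$ we have
\[
\tr_P\nabla^2(\tilde u-u)\leq2|\nabla a||\nabla^P\rho|-2N'|\nabla^P\rho|^2\leq\frac{|\nabla a|^2}{2N'} .
\]
Thus $\tilde u$ is strictly two-concave at $x$ for $N'$ large. If $x\in\Lambda$, then $\partial_\nu\tilde u(x)=1-\langle\nu,\eta\rangle^2>0$, as $\Lambda$ is transverse to $\partial M$. So $\tilde u$ has all the properties listed for $u$, and we rename it $u$.

Shrink $U$ so that on $\overline U$ the function $u$ is strictly two-concave, is positive on $K_{d(x)}\setminus\{x\}$, and satisfies those of the conditions $\partial_\nu u>0$ on $\Lambda$ and $\partial_\eta u=0$ on $\partial M$ that were arranged above. If $x\notin\partial M$, make $\overline U$ disjoint from $\partial M$. Take a cutoff $\beta$ with support in $U$, equal to $1$ on an open neighborhood $U'$ of $x$, and with $\partial_\eta\beta=0$ on $\partial M$. By compactness, $u>\tau$ on $K_{d(x)}\cap\overline U\setminus U'$ for some $\tau>0$. Let $G:\R\to\R$ be smooth, concave and nondecreasing, with $G'(0)>0$ and $G=0$ on $[\tau,\infty)$, and put
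\[
f_x=\beta\,G(u).
\]
Then (3) holds, and $f_x$ vanishes near every point of $K_{d(x)}\setminus U'$. On $U'$ we have $\nabla f_x=G'(u)\nabla u$ and
\[
\tr_P\nabla^2f_x=G'(u)\tr_P\nabla^2u+G''(u)|\nabla^Pu|^2 ,
\]
which gives (1) and (2).
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[{Proof of Theorem \ref{thm_concave} (two-concave functions)}]
Part \eqref{c3} is Lemma \ref{lem_local} (local functions) in the boundary case, with $x=p$.

For the other two parts, choose a function $f_x$ for every $x\in K$. Let $J$ be the set of $t\geq0$ such that some finite nonnegative combination of the $f_x$ is strictly two-concave on $K_t$. It contains all large $t$, for which $K_t$ is empty. If $t\in J$, then $[t,\infty)\subset J$. Since $K$ is compact and strict two-concavity is an open condition, $J$ is open in $[0,\infty)$.

Let $t=\inf J$. By compactness, there is a finite sum $f'$ of functions $f_x$ with $d(x)=t$ that is two-concave on $K_t$ and strictly two-concave on $K\cap\{d=t\}$. It is then strictly two-concave on $K\cap\{t\leq d\leq t+\sigma\}$ for some $\sigma>0$. As $t+\sigma\in J$, some combination $f''$ is strictly two-concave on $K_{t+\sigma}$. For $N$ large, $f=f''+Nf'$ is strictly two-concave on all of $K_t$. So $t\in J$, and openness forces $t=0$. Hence $f$ is strictly two-concave on $K$. In the boundary case this proves \eqref{c2}.

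In the disk case we also have $\partial_\eta f=0$ on $\partial M$. By compactness again, there is a finite sum of functions $f_x$ with $x\in\Lambda$ whose $\nu$-derivative is positive on all of $\Lambda$. This sum is two-concave on $K$, and its $\eta$-derivative vanishes on $\partial M$. Adding a large multiple of it to $f$ proves \eqref{c1}.
\end{proof}

\end{document}
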